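\documentclass[12pt]{iopart}
\usepackage{iopams}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\head}[1]{\par\vspace{4mm}\noindent{\bf #1}\par\nopagebreak\vspace{1mm}}
\newcommand{\pf}{\par\noindent{\em Proof.} }
\newcommand{\qed}{\hfill$\square$\par\vspace{1.5mm}}

\begin{document}

\title[Binary mixtures admitted by a perfect fluid]
{The binary mixtures admitted by a perfect fluid space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which binary mixtures, given in advance, a perfect fluid solution
admits with positive entropy production. One mixture of two relativistic ideal
gases, with any two different masses, serves locally for every solution with
$0<p<\rho/3$ and $(\dot\rho,\dot p)\neq(0,0)$. We also characterize the
solutions whose reaction obeys a rate law. The non-barotropic Szekeres--Szafron
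universes are all of this kind, and a non-barotropic Stephani universe is so if,
and only if, it has a Killing vector.
\end{abstract}

Z\'arate and Quevedo \cite{zq} proposed a thermodynamic scheme for binary
mixtures, and argued that it rules out the inhomogeneous Szekeres and Stephani
universes. Coll and Ferrando \cite{cf1} showed, by Pfaff's theorem, that
{\em every} perfect fluid locally admits such schemes. The Reply \cite{qz}
objected that the chemical potential and the concentration of a real mixture are
not ours to choose. In their answer \cite{cf2}, Coll and Ferrando upheld their
theorem and left two problems open: to determine the mixtures that a solution
admits, and to select the physical ones.

The schemes of \cite{cf1} are built to fit the solution. They need not be stable
or causal, nor obey the second law, nor give a closed system of equations. The
theory is more complete for a {\em simple} fluid, whose evolutions have a
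hydrodynamic characterization \cite{cf89} and a solved inverse problem
\cite{cfs}, including the case of the Synge gas \cite{mfs}. A simple fluid forces
symmetries on the Stephani universes \cite{bc} and on the class I
Szekeres--Szafron ones \cite{kqs}. Some spherical Stephani models have been
interpreted as approximate matter--radiation mixtures \cite{sus}. We know of no
later answer to the two problems of \cite{cf2}.

Here we obtain the following results: \vspace{1.5mm}

i) for a mixture {\em given in advance}, we find its evolutions with a given
energy tensor, and reduce the second law to one inequality (Theorem 1);
\vspace{1.5mm}

ii) {\em one and the same} stable and causal gas of kinetic theory fits, with
positive entropy production, all the perfect fluids in an optimal range (Theorem
2); \vspace{1.5mm}

iii) we extend the characterization of \cite{cf89} to mixtures whose reaction
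obeys a {\em rate law}, so that the equations are closed (Theorem 3);
\vspace{1.5mm}

iv) we decide which Szekeres--Szafron and Stephani universes solve such a closed
system (Theorems 4 and 5).

\head{THE EVOLUTIONS OF A GIVEN MIXTURE}

All functions are smooth, and statements are local unless we say otherwise. Let
$T=(\rho+p)u\otimes u+pg$ be divergence-free, with $\rho+p>0$. A dot is the
derivative along $u$ and $\theta$ is the expansion, so that
$\dot\rho=-(\rho+p)\theta$. A function $n>0$ is {\em conserved} if
$\nabla\cdot(nu)=0$, that is, if $\nu=\ln n$ satisfies
\begin{equation}\label{cons}
\dot\nu=\frac{\dot\rho}{\rho+p}\,.
\end{equation}

A {\em mixture} is a characteristic equation $s=s(e,v,c)$ on an open set of
states, where $e=\rho/n$, $v=1/n$ and $0<c<1$. Its temperature $\Theta>0$,
pressure $P$ and chemical potential $\mu$ are defined by
\begin{equation}
\Theta\,ds=de+P\,dv-\mu\,dc\,.
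\end{equation}
We regard them as functions of $(\rho,n,c)$. The square of the frozen speed of
sound is
\[
a=\left(\frac{\partial P}{\partial\rho}\right)_{s,c}=P_\rho+\frac{nP_n}{\rho+P}\,.
\]
The mixture is {\em stable} if the Hessian of $s(e,v,c)$ is negative definite,
and {\em causal} if $0<a<1$. A state is {\em regular} if $P_c\neq0$. We write
${\cal F}(\rho,p)$ for the curve of regular states with energy density $\rho$ and
pressure $p$.

An {\em evolution} of the mixture with energy tensor $T$ is a pair of space-time
functions $(n,c)$ such that $n$ is conserved and $P(\rho,n,c)=p$. Every evolution
defines a scheme in the sense of \cite{zq}. By (\ref{cons}) it satisfies
\begin{equation}\label{basic}
\dot p-a\dot\rho=P_c\,\dot c\,,\qquad \Theta\,\dot s=-\mu\,\dot c\,.
\end{equation}
We call it {\em irreversible} if $\dot s>0$.

By \cite{cf89}, $T$ is the evolution of a simple fluid if, and only if, the
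three-form
\[
S=(\dot\rho\,d\dot p-\dot p\,d\dot\rho)\wedge d\rho\wedge dp
\]
vanishes. Thus a second component is really needed where $S\neq0$.

\begin{lemma}
If $S\neq0$ and $n$ is conserved, then $d\rho\wedge dp\wedge dn\neq0$ on a dense
open set. On this set the states of any evolution $(n,c)$ are regular.
\end{lemma}

\pf Otherwise $\nu=\nu(\rho,p)$ on some open set. The one-form
$d\nu-d\rho/(\rho+p)$ of the $(\rho,p)$ plane annihilates $(\dot\rho,\dot p)$ by
(\ref{cons}). It is not closed, so it is non-zero somewhere. There, one of
$\dot\rho$, $\dot p$ equals the other times a function of $(\rho,p)$, and $S=0$,
a contradiction. The last claim follows from
$d\rho\wedge dp\wedge dn=P_c\,d\rho\wedge dc\wedge dn$. \qed

\begin{theorem}
Let a mixture be given, let $O$ be an event, and let
$q\in{\cal F}(\rho(O),p(O))$. Near $O$, the evolutions with state $q$ at $O$
correspond one-to-one to the functions $n$ on a space-like hypersurface through
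$O$ with $n(O)=n(q)$. All of them are irreversible near $O$ if
\begin{equation}\label{crit}
\frac{\mu(q)}{P_c(q)}\,\Big[\dot p(O)-a(q)\,\dot\rho(O)\Big]<0\,,
\end{equation}
and none is otherwise. If $S\neq0$, every evolution of every mixture is of this
form around each event of a dense open subset of its domain.
\end{theorem}

\pf Equation (\ref{cons}) determines $n$ from its initial values. Since
$P_c(q)\neq0$, the equation $P(\rho,n,c)=p$ then determines $c$. By (\ref{basic}),
$\Theta\dot s=-(\mu/P_c)(\dot p-a\dot\rho)$. The last claim is Lemma 1. \qed

So a mixture only has to attain the values $(\rho,p)$ at a regular state in order
to be formally admissible. The second law can be read off from $\chi=\dot
p/\dot\rho$. Let $I_\pm$ be the set of values of $a$ on the part of ${\cal
F}(\rho,p)$ where $\pm\mu/P_c>0$. For an expanding fluid, (\ref{crit}) holds at
some state if, and only if,
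\[
\chi>\inf I_+\qquad\mbox{or}\qquad\chi<\sup I_-\,.
\]
For a contracting fluid, $I_+$ and $I_-$ are interchanged.

Suppose, for instance, that ${\cal F}(\rho,p)$ contains a state $q_*$ of chemical
equilibrium, $\mu=0$, at which $d\rho\wedge dP\wedge d\mu\neq0$. Then $\mu$
changes sign along ${\cal F}$ at $q_*$. Hence {\em every perfect fluid with $\dot
p\neq a(q_*)\dot\rho$ at $O$ is an irreversible evolution of this mixture, as close
to equilibrium as we wish}.

\head{A UNIVERSAL MIXTURE}

Consider two relativistic ideal gases \cite{synge} at a common temperature, with
masses $m_1<m_2$ and concentrations $c_1=1-c$, $c_2=c$. An example is a gas of
two-level atoms. Put $z_i=m_i/\Theta$ and
\[
\phi(z)=z^2K_2(z)\,,\qquad h(z)=z\,\frac{K_1(z)}{K_2(z)}=-z\,\frac{\phi'}{\phi}\,,
\qquad w(z)=z\,h'(z)\,,
\]
where $K_j$ are the modified Bessel functions. For a massless species, $\phi=2$
and $h=w=0$. The free energy per particle is
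\[
f=\Theta\sum_i c_i\left[\ln\frac{n\,c_i}{g_i\Theta^3\phi(z_i)}-1\right],
\]
with arbitrary constant weights $g_i>0$. We call this mixture the {\em two-mass
gas}. With $h_i=h(z_i)$ and $w_i=w(z_i)$, its equations of state are
\begin{equation}\label{gas1}
P=n\Theta\,,\qquad \frac{\rho}{P}=3+\sum_ic_ih_i\,,\qquad
\mu=\Theta\ln\frac{c\,g_1\phi(z_1)}{(1-c)\,g_2\phi(z_2)}\,.
\end{equation}
Its specific heat is $C_v=\sum_ic_i(3+h_i-w_i)$. Differentiating (\ref{gas1}) at
fixed $(s,c)$, and then at fixed $(\rho,n)$, gives
\begin{equation}\label{gas2}
a=\Big(1+\frac1{C_v}\Big)\frac{P}{\rho+P}\,,\qquad
P_c=-\frac{P\,(h_2-h_1)}{C_v}\,.
\end{equation}

\begin{lemma}
The function $h$ increases from $0$ to $\infty$, with $w>0$ and $3+h-w>3/2$.
Moreover, $w=W(h)$ is a strictly concave function of $h$.
\end{lemma}

\pf Let $\delta=z\,d/dz$. The Bessel recurrences give $\phi''=3\phi'/z+\phi$, so
that
\[
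w=\delta h=h^2+4h-z^2,\qquad \delta w=(2h+4)\,w-2z^2.
\]
The Hankel expansions, which may be differentiated term by term, give
$h=z-\frac32+\frac{15}{8z}+O(z^{-2})$ as $z\to\infty$. Hence $w>0$ for large $z$.
If $w$ had zeros, at the largest one we would have $\delta w=-2z^2<0$, which is
impossible. So $w>0$. Also, $0<h<z$.

Put $k=W'(h)=\delta w/w=2h+4-2z^2/w$ and $j=\delta k$. Then
\[
j=2w-(2h+4-k)(2-k)\,,\qquad \delta j=4w\,(k-1)+(2h+6-2k)\,j\,.
\]
For large $z$ we have $k=1+\frac{15}{4z^2}+O(z^{-3})$ and
$j=-\frac{15}{2z^2}+O(z^{-3})<0$. Suppose that $j$ has zeros, and let $z_0$ be the
largest. Beyond $z_0$, $k$ decreases to $1$, so $k(z_0)>1$. Then $\delta
j(z_0)=4w(k-1)>0$, which contradicts $j<0$ beyond $z_0$. Therefore $j<0$ and $k>1$
everywhere, and $W''=j/w<0$. Finally, $\delta(h-w)=w(1-k)<0$ and $h-w\to-3/2$ at
infinity. \qed

Thus $C_v>3/2$. Since $f$ is strictly convex in $(v,c)$, the gas is stable. By
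(\ref{gas2}), $0<a<5/12$ and $P_c<0$. So the gas is causal, all its states are
regular, and (\ref{crit}) becomes
\begin{equation}\label{critgas}
\mu\,(\dot p-a\dot\rho)>0\,.
\end{equation}

\begin{theorem}
Fix any masses $0<m_1<m_2$ and any weights $g_1,g_2$. A perfect fluid is, near an
event $O$, an irreversible evolution of this two-mass gas if, and only if,
\[
0<p<\rho/3\qquad\mbox{and}\qquad(\dot\rho,\dot p)\neq(0,0)\qquad\mbox{at $O$}.
\]
\end{theorem}

\pf The conditions are necessary by (\ref{gas1}) and (\ref{critgas}). Assume that
they hold, and put $H=\rho/p-3>0$ at $O$. For every $c\in[0,1]$, the equation
$\sum c_ih_i=H$ has a unique solution $\Theta(c)>0$, continuous in $c$. With
$n=p/\Theta$, the values $0<c<1$ parametrize ${\cal F}(\rho,p)$.

By (\ref{gas1}), there is $\epsilon>0$ such that $\mu<0$ on $(0,\epsilon)$ and
$\mu>0$ on $(1-\epsilon,1)$. Since $h_1\neq h_2$, Lemma 2 gives
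\[
C_v=3+H-\sum_ic_iW(h_i)>3+H-W(H)\qquad(0<c<1),
\]
with equality at $c=0$ and $c=1$. Hence the continuous function $a(c)$ has the
same value $\bar a$ at both ends, and $a(c)<\bar a$ in between. It follows that
every number slightly smaller than $\bar a$ is a value of $a$ {\em both} on
$(0,\epsilon)$ and on $(1-\epsilon,1)$.

As $(\dot\rho,\dot p)\neq(0,0)$, we can choose such a number $a_0$ with $\dot
p\neq a_0\dot\rho$. Of the two states with $a=a_0$, take the one at which $\mu$ has
the sign of $\dot p-a_0\dot\rho$. It satisfies (\ref{critgas}), and Theorem 1
applies. \qed

The range $0<p<\rho/3$ is that of the massive ideal gases of kinetic theory. The
number of components cannot be lowered, since one component requires $S=0$. Under
a sign condition, a gas with one massless species gives a result in the large.

\begin{proposition}
Let $0<p<\rho/3$ and $\dot p+\frac43p\,\theta>0$ on a compact set $\cal K$, and
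fix a two-mass gas with $m_1=0$. There is $\Theta_0>0$ such that every conserved
$n$ with $p/n<\Theta_0$ defines an irreversible evolution on the whole of $\cal K$.
\end{proposition}

\pf Equations (\ref{gas1}) give $\Theta=p/n$ and $c=(\rho/p-3)/h_2$. The following
limits, as $\Theta\to0$, are uniform on $\cal K$. First, $c\to0^+$ and $C_v\to3$,
so that $\dot p-a\dot\rho\to\dot p+\frac43p\,\theta$. Second,
$c/\phi(z_2)\to\infty$, because $\phi$ decays exponentially, so that $\mu>0$. Thus
(\ref{critgas}) holds. \qed

Any conserved density on $\cal K$, multiplied by a large constant, meets this
requirement.

\head{MIXTURES WITH A RATE LAW}

An evolution has a {\em rate law} if $\dot c=\Gamma(\rho,n,c)$ for some function
of state $\Gamma$. This law and the conservation equations form a closed system.
If the evolution is irreversible, then $\Gamma=-\kappa\mu$ with $\kappa>0$ near
its states. Extending $\kappa$ as a positive function to all states, we obtain a
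closed system all of whose solutions satisfy $\dot s\geq0$.

We call $T$ {\em reducible} if there is a map $\pi$ into a three-dimensional
manifold $N$ which sends $u$ to a vector field $\bar u$ on $N$, and such that
$\rho$ and $p$ are pull-backs of functions on $N$. We do not require $\pi$ to be a
submersion.

\begin{proposition}
Let $T$ be reducible, with $d\rho\wedge dp\neq0$ and $(\dot\rho,\dot p)\neq(0,0)$
at $O$. For every mixture and every $q\in{\cal F}(\rho(O),p(O))$, some evolution
with state $q$ at $O$ has a rate law.
\end{proposition}

\pf Take coordinates $(\rho,p,\zeta)$ on $N$. The $\zeta$-line through $\pi(O)$ is
not tangent to $\bar u$, so it lies in a surface transversal to $\bar u$. Solve
(\ref{cons}) on $N$, with data on this surface such that $n=n(q)$ and
$\partial_\zeta n\neq0$ at $\pi(O)$. Define $c$ by $P=p$. Then $(\rho,p,n)$, and
hence $(\rho,n,c)$, are coordinates on $N$, so $\bar u(c)$ is a function of them.
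Pull back by $\pi$. \qed

We also need mixtures with a prescribed speed of sound.

\begin{lemma}
Let $a(\rho,p,n)$ be given near a point, and let $\mu_0$ be a real number. There
is a mixture whose squared frozen speed of sound is $a(\rho,P,n)$, and which has
$P_c=1$ and $\mu=\mu_0$ at a state over that point. If $0<a<1$, it can be taken
stable and causal.
\end{lemma}

\pf Let $(\bar e,\bar v,\bar p)$ be the point, and put
$J(e,v,p)=a(e/v,p,1/v)\,(e+pv)/v^2$. With $\gamma=c-\frac12$ and a constant $L$,
define $e(v,s,c)$ by the ordinary differential equation
\[
e_{vv}=J(e,v,-e_v)\,,
\]
with the initial values
\[
e=\bar e+s+\mu_0\gamma+L(s^2+\gamma^2)\,,\qquad e_v=-\bar p-\gamma
\qquad\mbox{at $v=\bar v$}.
\]
The equation says that $(\partial P/\partial\rho)_{s,c}=a$. At $v=\bar v$,
$s=\gamma=0$ we have $\Theta=1$, $\mu=\mu_0$ and $P_c=1$. There, the non-zero
second derivatives of $e$ are $e_{vv}=J$, $e_{ss}=e_{cc}=2L$ and $e_{vc}=-1$. If
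$a>0$ and $2LJ>1$, this Hessian is positive definite, which is equivalent to
stability. \qed

Now put $\Omega=d\rho\wedge dp\wedge d\dot\rho\wedge d\dot p$. Where
$\Omega\neq0$, the functions $\rho$, $p$, $x=\dot\rho$, $y=\dot p$ are
coordinates, and
\[
u=x\,\partial_\rho+y\,\partial_p+F\,\partial_x+G\,\partial_y\,,\qquad
F=\ddot\rho\,,\quad G=\ddot p\,.
\]
For a constant $\lambda$, define the polynomial, of degree at most four,
\[
Q(\lambda)=(\partial_x+\lambda\,\partial_y)^3\,(G-\lambda F)\,.
\]
To a function $a$ we associate
\[
b=y-ax\,,\qquad X=\partial_x+a\,\partial_y\,,\qquad Y=[X,u]\,,\qquad Z=[u,Y]\,.
\]
If $X,u,Y,Z$ form a frame, let $\varphi$ be the one-form which vanishes on
$X,u,Y$ and has $\varphi(Z)=-b/(\rho+p)^2$.

\begin{theorem}
Let $S\neq0$, and consider the following conditions:

{\rm(A)} $\dot\rho\neq0$, and $\dot\rho$ and $\dot\chi$ are functions of
$(\rho,p,\chi)$;

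{\rm(B)} $\dot p=a(\rho,p)\,\dot\rho+b(\rho,p)$, with $b\neq0$;

{\rm(C)} $\Omega\neq0$, and $Q$ has a smooth real root $a$ such that $X(a)=0$,
$b\neq0$, the fields $X,u,Y,Z$ form a frame, and $\eta=\varphi+d\rho/(\rho+p)$ is
closed.

\noindent If one of them holds near an event, then $T$ is, near that event, an
irreversible evolution with a rate law of some mixture. The mixture can be taken
stable and causal in case {\rm(A)}, and in cases {\rm(B)} and {\rm(C)} when
$0<a<1$.

Conversely, every irreversible evolution with a rate law satisfies one of the
three conditions around each event of a dense open subset of its domain. In cases
{\rm(B)} and {\rm(C)}, $a$ is its squared frozen speed of sound, and in case
{\rm(C)}, $d\ln n=\eta$.
\end{theorem}

\pf We begin with the converse. By Lemma 1, we may assume that $\rho,p,n$ are
independent and that the states are regular. Then (\ref{basic}) gives
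\begin{equation}\label{aff}
\dot p=a(\rho,p,n)\,\dot\rho+b(\rho,p,n)\,,\qquad b=P_c\Gamma\neq0\,.
\end{equation}
Discarding a closed nowhere dense set, we may also assume that $\dot\rho\neq0$,
and that $\Omega$ is either identically zero or nowhere zero.

Let $\Omega=0$. Since $S=\dot\rho^2\,d\chi\wedge d\rho\wedge dp$, the functions
$\rho,p,\chi$ are independent, and $\dot\rho=R(\rho,p,\chi)$. Suppose that
$d\rho\wedge dp\wedge d\chi\wedge dn$ vanishes on an open set. There $(\rho,p,n)$
and $(\rho,p,\chi)$ are functions of each other. So $\dot\rho$, $\dot p$, $\dot n$,
and hence $\dot\chi$, are functions of $(\rho,p,\chi)$, which is (A). Where that
four-form is non-zero, $(\rho,p,\chi,n)$ are coordinates and (\ref{aff}) reads
$1/R=(\chi-a)/b$. The left side does not depend on $n$. Hence neither do $1/b$ and
$a/b$, which is (B).

Let $\Omega\neq0$. By (\ref{aff}), the common kernel of $d\rho$, $dp$, $dn$ is
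spanned by $X$. So $X(a)=0$, and $(\rho,p,\nu,x)$ are coordinates. In these
coordinates $X=\partial_x$ and $u=xD_1+D_0+FX$, where
\[
D_1=\partial_\rho+a\,\partial_p+\frac1{\rho+p}\,\partial_\nu\,,\qquad
D_0=b\,\partial_p\,.
\]
Differentiating (\ref{aff}) along $u$, we get
\[
G-aF=x^2\,D_1a+x\,(D_0a+D_1b)+D_0b\,.
\]
The right side is quadratic in $x$, so $X^3(G-aF)=0$. As $X(a)=0$, this is
$Q(a)=0$.

Next, $Y=D_1+X(F)X$, and $Z=[D_0,D_1]$ modulo $X$ and $D_1$. The fields $X,u,Y$
are independent, because they span the same space as $X,D_0,D_1$. The one-form
$d\nu-d\rho/(\rho+p)$ vanishes on this space, and its value on $Z$ is
\[
D_0\Big(\frac1{\rho+p}\Big)=-\frac{b}{(\rho+p)^2}\neq0\,.
\]
So $X,u,Y,Z$ form a frame, this one-form is $\varphi$, and $\eta=d\nu$. This is
(C).

We turn to the direct statement. In case (A), $T$ is reducible, with
$\pi=(\rho,p,\chi)$. Apply Lemma 3 with a constant $a\in(0,1)$ different from the
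value of $\chi$ at the event. Choose $\mu_0$ so that (\ref{crit}) holds, and use
Proposition 2.

In the other two cases it suffices to find a conserved $n$ such that $\rho,p,n$
are independent and $a,b$ are functions of them. Indeed, Lemma 3 with $\mu_0b<0$
then gives an irreversible evolution, and $\dot c=b/P_c$ is a rate law. In case
(B), choose initial values of $n$ with $d\rho\wedge dp\wedge dn\neq0$. In case (C),
write $\eta=d\nu$. Since $\varphi(u)=0$, $n=\exp\nu$ is conserved. From
$Y(\rho)=1$ and $Y(p)=a$ we get $(d\rho\wedge dp)(u,Y)=-b\neq0$. Hence
$d\rho\wedge dp\wedge d\nu=d\rho\wedge dp\wedge\varphi$ does not vanish on
$(u,Y,Z)$. Finally, $X$ annihilates $\rho$, $p$, $\nu$, $a$ and $b$, so $a$ and $b$
are functions of $(\rho,p,n)$. \qed

In case (A) a rate law does not restrict the mixture at all, by Proposition 2.
Case (C) is rigid. Unless $Q$ vanishes identically, $T$ alone leaves at most four
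values for the speed of sound, and each admissible root fixes $n$ up to a constant
factor.

\head{THE SZEKERES--SZAFRON AND STEPHANI UNIVERSES}

Both classes of Szekeres--Szafron metrics can be written as \cite{kqs,kra}
\[
ds^2=-dt^2+(\Psi+\Phi\,\xi)^2dr^2+\Phi^2\omega^2\,(dx_1^2+dx_2^2)\,.
\]
Here $u=\partial_t$ and $p=p(t)$, the functions $\Phi$ and $\Psi$ depend only on
$(t,r)$, and $\xi$ and $\omega$ do not depend on $t$. With $8\pi G=1$, the
Raychaudhuri equation gives
\[
\rho=-3p-4\,\frac{\Phi_{tt}}{\Phi}-2\,\frac{\Psi_{tt}+\Phi_{tt}\,\xi}{\Psi+\Phi\,\xi}\,.
\]
So $T$ is reducible, with $\pi=(t,r,\xi)$, even when the metric has no symmetry.

\begin{theorem}
Consider a Szekeres--Szafron universe of either class.

{\rm i)} Near an event with $d\rho\wedge dp\neq0$, every mixture with a state
satisfying (\ref{crit}) has an irreversible evolution with a rate law. If
$0<p<\rho/3$, this includes every two-mass gas with $m_1>0$.

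{\rm ii)} Let $\cal B$ be a compact box of values attained by $(t,r,\xi)$, on which
\[
0<p<\rho/3\,,\qquad\dot p\neq0\,,\qquad\partial_\xi\rho\neq0\,,\qquad
\dot p+{\textstyle\frac43}\,p\,\theta>0\,.
\]
Then every two-mass gas with $m_1=0$ has an irreversible evolution on the whole of
$\pi^{-1}({\cal B})$, with a single rate law.
\end{theorem}

\pf Since $p=p(t)$, $d\rho\wedge dp\neq0$ implies $\dot p\neq0$. So i) follows from
Proposition 2 and Theorems 1 and 2.

For ii), take $r_0$ smaller than all the values of $r$ on $\cal B$, and consider
the conserved density
\[
n=\frac{\exp[L(r-r_0)]}{\Phi^2\,|\Psi+\Phi\,\xi|}\,.
\]
All the quantities involved are functions on $\cal B$. So, for large $L$,
Proposition 1 gives an irreversible evolution. The map $(p,\rho,r)$ embeds $\cal B$,
because $p$ is monotone in $t$ and $\rho$ is monotone in $\xi$, with non-zero
derivatives. The map $(p,\rho,r_0+L^{-1}\ln n)$ tends to it in $C^1$ as
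$L\to\infty$, so it is also an embedding for large $L$. Hence $(\rho,n,c)$ embeds
$\cal B$ in the space of states. The positive function $-\dot c/\mu$ is therefore
a function of state on the compact image, and it extends to a positive function
$\kappa$. \qed

The time interval in ii) can be arbitrarily long. For example, take
$\frac12<\beta<\frac23$ and the class II solution with $\omega=1$, $\Phi=t^\beta$,
$\Psi=t^{2-\beta}$ and
$\xi=(1-\beta^2)(x_1^2+x_2^2)+V_1(r)x_1+V_2(r)x_2+V_0(r)$. It has
\[
t^2p=\beta(2-3\beta)\,,\qquad
t^2\rho=3\beta^2-\frac{4(1-\beta)}{1+\xi\,t^{2\beta-2}}\,.
\]
On any compact interval of $t>0$, the four conditions hold for large $\xi$.

The Stephani universes are \cite{kqs,kra}
\[
ds^2=-\alpha^2dt^2+V^{-2}d{\bf x}^2\,,\qquad
\alpha=-\frac{3}{\theta(t)}\,\frac{V_t}{V}\,,\qquad\rho=\rho(t)\,,
\]
with $u=\alpha^{-1}\partial_t$ and $\theta\neq0$. For each $t$, $V(t,\cdot)$
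belongs to the five-dimensional space $\cal P$ spanned by $1$, the coordinates
${\bf x}$ and $|{\bf x}|^2$. Energy conservation reads
\begin{equation}\label{lapse}
\alpha=-\frac{\rho_t}{(\rho+p)\,\theta}\,.
\end{equation}
Given an event $O=(t_0,{\bf x}_0)$, let $E\subset{\cal P}$ be the span of the
functions $V(t,\cdot)$ for $t$ in a sufficiently small interval around $t_0$.
Barnes \cite{barnes} showed that there is no Killing vector if $\dim E\geq4$, and
that there is at least one if $\dim E\leq3$.

\begin{theorem}
Consider a Stephani universe and an event $O$.

{\rm i)} If there is no Killing vector near $O$, then no binary mixture has an
evolution with a rate law near $O$, whether irreversible or not.

{\rm ii)} If there is a Killing vector near $O$, and $d\rho\wedge dp\neq0$ at $O$,
then every mixture with a state satisfying (\ref{crit}) has an irreversible
evolution with a rate law near $O$. If $0<p<\rho/3$, this includes every two-mass
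gas with $m_1>0$.
\end{theorem}

\pf i) Suppose that an evolution with a rate law exists. Then
\[
n_t=-\alpha\,\theta\,n\,,\qquad c_t=\alpha\,\Gamma(\rho(t),n,c)\,,
\]
where $\alpha$ is given by (\ref{lapse}) with $p=P(\rho(t),n,c)$. This system of
ordinary differential equations is the same for every ${\bf x}$. Put
$V_*=V(t_0,\cdot)$. It follows that $\alpha$, and hence $V/V_*$, depends on ${\bf
x}$ only through the two functions $n(t_0,\cdot)$ and $c(t_0,\cdot)$.

At every ${\bf x}$ near ${\bf x}_0$, some non-zero vector annihilates the
differentials of these two functions. It then annihilates $d(f/V_*)$ for all $f\in
E$. So the linear map
\[
f\longmapsto\big(f({\bf x}),\nabla f({\bf x})\big)\in{\mathbb R}^4
\]
is not onto when restricted to $E$. On $\cal P$ it is onto, and its kernel is
spanned by $|\cdot-{\bf x}|^2$. This excludes $\dim E=5$. If $\dim E=4$, then $E$
contains $|\cdot-{\bf x}|^2$ for all ${\bf x}$ in an open set. This is impossible,
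because these functions span $\cal P$. Hence $\dim E\leq3$, and there is a Killing
vector.

ii) Now $E$ is spanned by $V_*$ and two functions $f_1,f_2$. So $\alpha$, $\rho$
and $p$ are functions of $\pi=(t,f_1/V_*,f_2/V_*)$, and $T$ is reducible. Since
$\theta\neq0$, we have $\dot\rho\neq0$. Proposition 2 and Theorems 1 and 2 apply.
\qed

\head{NOTES}

1. In Theorem 2 the entropy and the chemical potential are known functions of
state, fixed before the space-time is chosen. This meets the objection of
\cite{qz}. The remark in \cite{cf2} that a solution cannot admit arbitrary
mixtures is correct in that a mixture may fail to attain its values of $(\rho,p)$.
At regular states, Theorem 1 shows that there is no other formal obstruction.
\vspace{1mm}

2. An incompatibility of the kind sought in \cite{zq} does exist, but it comes from
the rate law. By Theorems 2 and 5, a Stephani universe without symmetries and with
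$0<p<\rho/3$ carries irreversible evolutions of the two-mass gas, yet none of them
has a rate law. One Killing vector removes the obstruction, whereas a simple fluid
requires three \cite{bc}. \vspace{1mm}

3. Our results have the following limits. The coefficient $\kappa$ is determined by
the evolution, and we do not claim that it is that of a laboratory reaction. When
$Q$ vanishes identically, Theorem 3 remains true, but $a$ must be found from the
differential conditions in (C). When $S=0$ there may also be evolutions through
non-regular states only, such as those built in \cite{cf1} from a simple fluid,
and Theorem 1 does not classify them. \vspace{1mm}

4. Some of the ingredients are known. The freedom in the conserved density is
already used in \cite{cf1}. Relations (\ref{basic}) are standard, and they underlie
the equivalence between reacting mixtures and bulk viscosity \cite{gah}. The bound
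$C_v>3/2$ is classical, and we have reproved it because the proof of concavity
yields it. Up to a constant factor, $Q$ is the curvature quartic of Fels
\cite{fels} for the pair of equations $\ddot\rho=F$, $\ddot p=G$.

\head{REFERENCES}

\end{document}
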